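\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\alph*)}, itemsep=2pt}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\PsAlg}[1]{\mathsf{PsAlg}(#1)}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tab}[1]{\langle #1\rangle}
\newcommand{\brar}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\mapstochar$\hfil\cr}}}
\newcommand{\iso}{\cong}
\newcommand{\of}{\circ}
\newcommand{\II}{\mathbb I}
\newcommand{\Pow}{\mathcal P}
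\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator*{\colim}{colim}

\title{On the strictification of pseudoalgebras\\ and of pointwise Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitary $2$-monad on the $2$-category of categories that has a pseudoalgebra not equivalent to any strict algebra, so that the general coherence problem has a negative answer already over $\Cat$. For any $2$-monad with rank on $\Cat$ we characterise the pseudoalgebras that can be strictified with respect to every weakly equivalent $2$-monad. For categories admitting pointwise Kan extensions along a given set of profunctors, we show that this is always possible precisely if the weights involved are finitely presentable and have sifted tabulations.
\end{abstract}

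\section*{Introduction}
A strictification theorem replaces a structure whose laws hold up to coherent isomorphism by an equivalent one whose laws are equalities. The model for such theorems is Mac Lane's, for monoidal categories \cite{MacLane98}. Two-dimensional monad theory \cite{BKP89} gives them a common form: for a certain $2$-monad $T$, every pseudo $T$-algebra is equivalent to a strict $T$-algebra. The general coherence problem asks whether this holds for all reasonable $T$, and in the first place for all finitary $2$-monads, or all $2$-monads with rank, on the $2$-category $\Cat$ of small categories.

Power proved in \cite{Power89} that it holds for the $2$-monads on $\Cat$, or on a power of $\Cat$, that preserve functors which are bijective on objects. Lack extended this to other base $2$-categories in \cite{Lack02}, where he also related the problem to codescent objects. The strongest negative result is due to Shulman \cite{Shulman12}, who showed that the finitary $2$-monad for strict $3$-categories has pseudoalgebras that cannot be strictified. That $2$-monad lives on the $2$-category of $\Cat$-enriched $2$-graphs, whose cells of dimension $0$ and $1$ form sets rather than categories. To our knowledge the problem has remained open for $\Cat$ itself. In this paper we settle it in the negative, and we determine how far the failure extends.

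Our terminology for Kan extensions follows Koudenburg's paper \cite{Koudenburg14}. There Kan extensions are taken along the horizontal morphisms of a double category, and statements about a horizontal morphism are reduced to statements about vertical ones by passing to its tabulation. Tabulations in the double category of profunctors appear below in two ways. First, isomorphisms lift uniquely to a tabulation, and with them so does algebraic structure. This lets us compare the free algebras of two $2$-monads, and it lets us strictify. Secondly, a pointwise Kan extension is a family of colimits over tabulations, so that questions about it become questions about zigzags in these categories.

In \S1 we recall tabulations and pointwise Kan extensions. In \S2 we recall what we need about $2$-monads. A morphism of $2$-monads whose components are equivalences is called a weak equivalence, and weakly equivalent $2$-monads have the same pseudoalgebras.

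In \S3 we show that, without changing a $2$-monad up to weak equivalence, one can force its strict algebras to satisfy any condition of the form `if these equations hold then this automorphism is trivial' that is true in the free algebras. The counterexample, Theorem~\ref{counterexample}, follows. Its strict algebras are the categories $B$ equipped with an object $*$ and, for each automorphism $\sigma\colon z \to z$ and each object $y$, an isomorphism $\theta(\sigma, y)$ with source $z$, such that
\[
	\theta(\sigma, z) = \theta(\sigma, *) \of \sigma.
\]
In such a category $*$ has no non-trivial automorphisms, whereas every category with a chosen object is a pseudoalgebra. In the same way we obtain finitary $2$-monads for monoidal categories, and for categories with finite limits, for which strictification fails.

In \S4 we show that these conditions are the only obstruction. A pseudoalgebra of a $2$-monad with rank can be strictified with respect to all weakly equivalent $2$-monads precisely if its automorphisms are detected by pseudomorphisms into free algebras (Theorem~\ref{criterion}).

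In \S5 we apply this criterion to categories that admit pointwise Kan extensions along a set of profunctors. Theorem~\ref{classification} states that strictification holds for all $2$-monads describing these categories precisely if every weight involved is finitely presentable and has a sifted tabulation. So it always holds for reflexive coequalisers, while it can fail for each of initial objects, binary coproducts, pushouts, coequalisers and colimits of sequences.

The axiom of choice is assumed throughout.

\section{Tabulations and pointwise Kan extensions}
We begin with the notions that we take from \cite{Koudenburg14}, specialised to the double category $\Prof$ of small categories, functors and profunctors.

A profunctor $J\colon A \brar B$ is a functor $A\op \times B \to \Set$. Its elements are written as arrows $j\colon a \to b$, and the composite of $J$ with $H\colon B \brar C$ is written $J \odot H$. The \emph{companion} of a functor $f\colon A \to B$ is the profunctor $f_* = B(f-, -)$. A profunctor $W\colon A \brar 1$, that is a presheaf on $A$, is called a \emph{weight}. The \emph{weights of $J$} are its restrictions $J(\id, b)\colon A \brar 1$ to the objects $b$ of $B$.

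\begin{definition}
The \emph{tabulation} $\tab J$ of $J\colon A \brar B$ is the category whose objects are the triples $(a, j, b)$ with $j \in J(a, b)$. A morphism $(a, j, b) \to (a', j', b')$ is a pair of morphisms $\alpha\colon a \to a'$ and $\beta\colon b \to b'$ with $j' \of \alpha = \beta \of j$. We denote the projections onto $A$ and $B$ by $\pi_A$ and $\pi_B$.
\end{definition}

These are opcartesian tabulations in $\Prof$; see Example~5.7 of \cite{Koudenburg14}. The next definition is Definition~3.10 of that paper.

\begin{definition}[Koudenburg]
Let $J\colon A \brar B$ be a profunctor and let $d\colon A \to M$ and $l\colon B \to M$ be functors. A natural transformation $\zeta\colon J \Rightarrow M(d, l)$ defines $l$ as the \emph{pointwise left Kan extension of $d$ along $J$} if the following holds. For all $H\colon B \brar C$ and $k\colon C \to M$, horizontal composition with $\zeta$ is a bijection from the transformations $H \Rightarrow M(l, k)$ to the transformations $J \odot H \Rightarrow M(d, k)$.
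\end{definition}

Tabulations reduce this to the classical formula in terms of ordinary colimits.

\begin{proposition} \label{pointwise formula}
The transformation $\zeta$ defines $l$ as a pointwise left Kan extension if and only if, for each $b \in B$, it exhibits $lb$ as the colimit of
\[
	\tab{J(\id, b)} \xrightarrow{\ \pi_A\ } A \xrightarrow{\ d\ } M.
\]
\end{proposition}
\begin{proof}
For the `only if' part restrict along $b\colon 1 \to B$ and pass to the tabulation, using the horizontal duals of Theorem~5.11 and Proposition~5.10 of \cite{Koudenburg14}. For the converse, a transformation $J \odot H \Rightarrow M(d, k)$ gives for each $h\colon b \to c$ in $H$ a cocone on the diagram above, with vertex $kc$. It factors through a unique morphism $lb \to kc$, and these morphisms are natural in $h$ by uniqueness.
\end{proof}

We use the same formula when $M$ is large. We turn to the lifting property of tabulations. A functor $p\colon C \to B$ is a \emph{discrete isofibration} if every isomorphism $pc \to b$ is the image of exactly one isomorphism with source $c$. In that case an isomorphism that $p$ sends to an identity is itself an identity. We say that a functor \emph{kills} an automorphism if it sends it to an identity.

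For $f\colon A \to B$ we write $\Iso(f) \subseteq \tab{f_*}$ for the full subcategory of those $(a, i, b)$ for which $i\colon fa \to b$ is invertible. This is the iso-comma object of $f$ and $\id_B$. Its projection onto $A$ is an equivalence, and the morphisms $i$ form a natural isomorphism $f \of \pi_A \iso \pi_B$. Part (b) below is a variant of the usual replacement of a concrete category by a uniquely transportable one; see Section~5 of \cite{AHS90}.

\begin{lemma} \label{lifting}
Let $J\colon A \brar B$ be a profunctor and $f\colon A \to B$ a functor.
\begin{enumerate}
	\item The projections $\tab J \to A \times B$ and $\Iso(f) \to A \times B$ are discrete isofibrations.
	\item If the only automorphisms killed by $f$ are identities, then $\Iso(f)$ has a full subcategory $A'$ such that $\pi_A\colon A' \to A$ is an equivalence and $\pi_B\colon A' \to B$ is a discrete isofibration.
\end{enumerate}
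\end{lemma}
\begin{proof}
(a) A pair of isomorphisms $(\alpha, \beta)\colon (a, b) \to (a', b')$ has exactly one lift with source $(a, j, b)$, namely the one with target $(a', \beta \of j \of \alpha^{-1}, b')$. In the case $J = f_*$ this target lies in $\Iso(f)$ whenever the source does.

(b) Call two objects of $\Iso(f)$ related if they are joined by an isomorphism that $\pi_B$ sends to an identity, and let $A'$ contain one object from each class. The inclusion $A' \to \Iso(f)$ is an equivalence, hence so is $\pi_A\colon A' \to A$. Let $z \in A'$. An isomorphism with source $\pi_B z$ lifts to $\Iso(f)$ by (a), and we obtain a lift in $A'$ by passing to the object of $A'$ that is related to the target. Two such lifts $z \to z'$ and $z \to z''$ differ by an isomorphism $z' \to z''$ of the form $(\alpha, \id)$. Hence $z' = z''$, say equal to $(a, i, b)$, and $i \of f\alpha = i$. Thus $f$ kills $\alpha$, so $\alpha = \id$ and the lifts coincide.
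\end{proof}

\section{Pseudoalgebras}
Here we collect the facts about $2$-monads that we use. General references are \cite{BKP89} and \cite{Lack10}. All our $2$-monads $T = (T, \mu, \eta)$ are strict and live on $\Cat$, and morphisms of $2$-monads are strict as well. For a regular cardinal $\lambda$ we say that $T$ has \emph{rank $\lambda$} if it preserves $\lambda$-filtered colimits, and that it is \emph{finitary} if it has rank $\aleph_0$.

A \emph{pseudo $T$-algebra} is a category $A$ with a functor $a\colon TA \to A$ and isomorphisms $a \of Ta \iso a \of \mu_A$ and $\id \iso a \of \eta_A$, its \emph{constraints}, that satisfy the usual axioms; see \cite{Lack02}. It is \emph{strict} if the constraints are identities. A \emph{pseudomorphism} $(A, a) \to (B, b)$ is a functor $f$ with an isomorphism $\bar f\colon b \of Tf \iso f \of a$ that is compatible with the constraints, and it is \emph{strict} if $\bar f$ is an identity. Pseudoalgebras and pseudomorphisms form a $2$-category $\PsAlg T$. The \emph{free} algebras are the strict algebras $(TC, \mu_C)$.

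\begin{definition}
A pseudo $T$-algebra is \emph{strictifiable} if it is equivalent in $\PsAlg T$ to a strict algebra. We say that $T$ \emph{admits strictification} if all its pseudoalgebras are strictifiable.
\end{definition}

We will use the following standard forms of transport of structure; see \cite{Kelly74, KellyLack04}. A pseudoalgebra structure can be transported along an equivalence of categories, which then becomes a pseudomorphism. A pseudomorphism whose underlying functor is an equivalence is an equivalence in $\PsAlg T$. A functor that is isomorphic to a pseudomorphism is itself one. Finally, if $(A, a)$ is a pseudoalgebra and $\gamma\colon a' \iso a$, then there are unique constraints on $a'$ for which $(\id, \gamma)\colon (A, a) \to (A, a')$ is an isomorphism of pseudoalgebras.

For a strict $S$-algebra $(B, b)$ and a functor $x\colon K \to B$ we write
\[
	x^\sharp = b \of Sx\colon SK \to B
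\]
for the strict morphism extending $x$. The next theorem says that $2$-monads can be presented by operations and equations. See \cite{KellyPower93} and Section~5 of \cite{Lack10} for the finitary case, and \cite{Kelly80, KellyLack00} for arbitrary rank.

\begin{theorem}[Kelly and Power] \label{presentations}
Let $S$ be a $2$-monad of rank $\lambda$, and let $K$ and $L$ be $\lambda$-presentable categories.
\begin{enumerate}
	\item There is a morphism $S \to S'$ of $2$-monads of rank $\lambda$ such that the strict $S'$-algebras are the strict $S$-algebras $B$ equipped with a functor $B^K \to B^L$. Their strict morphisms are the strict $S$-morphisms that commute with these functors.
	\item Given functors $u, v\colon L \to SK$, there is a morphism $S \to S''$ of $2$-monads of rank $\lambda$ such that the strict $S''$-algebras are the strict $S$-algebras $B$ for which the functors $B^K \to B^L$ given by $x \mapsto x^\sharp \of u$ and $x \mapsto x^\sharp \of v$ coincide. Their strict morphisms are the strict $S$-morphisms.
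\end{enumerate}
\end{theorem}

We also need the following result of \cite{Lack02}.

\begin{theorem}[Lack] \label{classifier}
Let $S$ be a $2$-monad with rank and $A$ a pseudo $S$-algebra. There is a pseudomorphism $q\colon A \to C$ into a strict algebra such that every pseudomorphism from $A$ into a strict algebra $B$ is of the form $x \of q$, for a unique strict morphism $x\colon C \to B$.
\end{theorem}

\begin{example} \label{cocompletion monad}
Let $\Phi$ be a set of profunctors between small categories. A category is \emph{$\Phi$-cocomplete} if it admits all pointwise left Kan extensions along the members of $\Phi$, and a functor is \emph{$\Phi$-cocontinuous} if it preserves them. By Proposition~\ref{pointwise formula} both notions depend only on the weights of the members of $\Phi$, which we call the \emph{weights of $\Phi$}.

Kelly and Lack construct in \cite{KellyLack00} a lax idempotent $2$-monad $S_\Phi$ with rank, whose strict algebras are the small categories with chosen colimits for these weights, and whose pseudomorphisms are the $\Phi$-cocontinuous functors. The free algebra $S_\Phi C$ is equivalent to the closure $\Phi(C)$ of the representables in $[C\op, \Set]$ under these colimits; see also Theorem~5.35 of \cite{Kelly82}. Since $S_\Phi$ is lax idempotent, a pseudoalgebra structure on $A$ amounts to a left adjoint of $\eta_A$ with invertible counit \cite{Kock95}. It follows that $\PsAlg{S_\Phi}$ is equivalent, over $\Cat$, to the $2$-category of small $\Phi$-cocomplete categories and $\Phi$-cocontinuous functors.
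\end{example}

The following terminology is that of \cite{Lack07}.

\begin{definition}
A morphism of $2$-monads $m\colon S \to T$ is a \emph{weak equivalence} if each $m_C\colon SC \to TC$ is an equivalence of categories. Two $2$-monads are \emph{weakly equivalent} if they are joined by a zigzag of weak equivalences.
\end{definition}

Any morphism $m\colon S \to T$ induces a restriction $2$-functor $m^*\colon \PsAlg T \to \PsAlg S$, which sends $(A, a)$ to $(A, a \of m_A)$ and preserves strictness. The next lemma is well known.

\begin{lemma} \label{same pseudoalgebras}
Let $m\colon S \to T$ be a weak equivalence.
\begin{enumerate}
	\item Every pseudo $S$-algebra is isomorphic to the restriction of a pseudo $T$-algebra with the same underlying category.
	\item For pseudo $T$-algebras $A$ and $B$, restriction is a bijection between the pseudomorphisms $A \to B$ and the pseudomorphisms $m^*A \to m^*B$.
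	\item The free algebra $SC$ is equivalent in $\PsAlg S$ to $m^*(TC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2$-functors preserve equivalences, the functors $m^n_A\colon S^nA \to T^nA$ induced by $m$ are equivalences. Precomposition with them is therefore fully faithful and essentially surjective.

(a) Given $(A, a)$, choose $a'\colon TA \to A$ with $a' \of m_A \iso a$. By transport we may assume that $a' \of m_A = a$. Then
\[
	a' \of Ta' \of m^2_A = a \of Sa, \qquad a' \of \mu^T_A \of m^2_A = a \of \mu^S_A \qquad \text{and} \qquad a' \of \eta^T_A = a \of \eta^S_A.
\]
So there are unique constraints on $a'$ that restrict to those of $a$. Their axioms may be checked after precomposition with $m^3_A$ or $m_A$, where they become the axioms for $a$.

(b) Write $a$ and $b$ for the $T$-actions. As $b \of m_B \of Sf = b \of Tf \of m_A$, an isomorphism $b \of m_B \of Sf \iso f \of a \of m_A$ is the restriction of a unique isomorphism $b \of Tf \iso f \of a$. The axioms correspond as in (a).

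(c) The equivalence $m_C$ is a strict $S$-morphism $SC \to m^*(TC)$.
\end{proof}

Thus along a zigzag of weak equivalences each pseudoalgebra has a \emph{corresponding} pseudoalgebra, unique up to isomorphism, with the same underlying category.

\section{Imposing implications}
In this section we show that weakly equivalent $2$-monads can have very different strict algebras.

\begin{definition}
An \emph{implication} for a $2$-monad $S$ consists of small categories $K$ and $L$, functors $u, v\colon L \to SK$, and an automorphism $\sigma\colon w \to w$ in $K$. A strict $S$-algebra $B$ \emph{satisfies} it if, for all functors $x\colon K \to B$,
\[
	x^\sharp \of u = x^\sharp \of v \qquad \text{implies} \qquad x\sigma = \id.
\]
\end{definition}

Replacing an implication by equations for an auxiliary operation is a familiar device in universal algebra and in term rewriting. Normally it enlarges the free algebras. The auxiliary operation below only produces isomorphic copies of objects that are already present, and we use a tabulation to show that the free algebras stay the same up to equivalence.

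\begin{proposition} \label{imposing}
Let $S$ be a $2$-monad of rank $\lambda$, and consider an implication for $S$ in which $K$ and $L$ are $\lambda$-presentable. There is a morphism $m\colon S \to T$ of $2$-monads of rank $\lambda$ with the following properties.
\begin{enumerate}
	\item A strict $S$-algebra is the restriction of a strict $T$-algebra if and only if it satisfies the implication.
	\item If all free $S$-algebras satisfy the implication, then $m$ is a weak equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Definition of $T$.} Let $\II$ be the category with two objects and one isomorphism between them, so that $B^\II$ is the category of isomorphisms in $B$. Using Theorem~\ref{presentations} we adjoin to $S$ an operation
\[
	\theta\colon B^{K + L} = B^K \times B^L \to B^\II,
\]
and we impose the equation saying that its composite with the source functor $B^\II \to B$ is the functor $(x, y) \mapsto xw$. We then obtain $T$ by imposing the equation
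\begin{equation} \label{key equation}
	\theta(x, x^\sharp \of u) = \theta(x, x^\sharp \of v) \of x\sigma
\end{equation}
between functors $B^K \to B^\II$. This is an equation of the kind allowed by Theorem~\ref{presentations}(b): its two sides are represented by their values in the free algebra on $K$, with $x$ the unit.

The source functor $B^\II \to B$ is fully faithful. Hence $\theta$ may be chosen arbitrarily on objects, subject to having the right source, and it is then determined on morphisms. For the same reason \eqref{key equation} holds once it holds on objects. So a strict $T$-algebra is a strict $S$-algebra $B$ together with, for each pair of functors $x\colon K \to B$ and $y\colon L \to B$, an isomorphism $\theta(x, y)$ with source $xw$, such that \eqref{key equation} holds for all $x$. A strict $T$-morphism is a strict $S$-morphism that preserves these isomorphisms.

\emph{Proof of \textup{(a)}.} If $x^\sharp \of u = x^\sharp \of v$ in a strict $T$-algebra, then cancelling the isomorphism $\theta(x, x^\sharp \of u)$ in \eqref{key equation} gives $x\sigma = \id$. Conversely, suppose that $B$ satisfies the implication, and put
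\[
	\theta(x, y) = \begin{cases} x\sigma & \text{if } y = x^\sharp \of u; \\ \id_{xw} & \text{otherwise.} \end{cases}
\]
If $x^\sharp \of u \neq x^\sharp \of v$ then both sides of \eqref{key equation} equal $x\sigma$. Otherwise $x\sigma = \id$, and both sides are the identity.

\emph{Tabulations are $T$-algebras.} Let $B$ and $B'$ be strict $T$-algebras and let $f\colon B \to B'$ be a strict $S$-morphism, not necessarily preserving $\theta$. The forgetful $2$-functor from strict $S$-algebras and strict morphisms creates iso-comma objects. So $\Iso(f)$ is a strict $S$-algebra, and the projection $p\colon \Iso(f) \to B \times B'$ is a strict $S$-morphism. By Lemma~\ref{lifting}(a) it is a discrete isofibration. Given functors $x$ and $y$ into $\Iso(f)$, define $\theta(x, y)$ to be the unique lift, with source $xw$, of the isomorphism $\theta(p \of x, p \of y)$ of the product algebra $B \times B'$. Since $p \of x^\sharp = (p \of x)^\sharp$, the two sides of \eqref{key equation} are lifts of the same isomorphism with the same source, so they are equal. Thus $\Iso(f)$ is a strict $T$-algebra, and both of its projections are strict $T$-morphisms.

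\emph{Proof of \textup{(b)}.} Let $C$ be a category. By (a) we can extend the free algebra $SC$ to a strict $T$-algebra. There is then a strict $T$-morphism $r\colon TC \to SC$ with $r \of \eta^T_C = \eta^S_C$. The composite $r \of m_C$ is a strict $S$-endomorphism of $SC$ that fixes $\eta^S_C$, so it is the identity.

The composite $f = m_C \of r$ is a strict $S$-endomorphism of $TC$ with $f \of \eta^T_C = \eta^T_C$. We therefore have a functor
\[
	C \to \Iso(f), \qquad c \mapsto (\eta^T_C c, \id, \eta^T_C c).
\]
By the previous step it extends to a strict $T$-morphism $k\colon TC \to \Iso(f)$. The composites of $k$ with the two projections are strict $T$-endomorphisms of $TC$ that fix $\eta^T_C$, so both are the identity. Precomposing the canonical isomorphism of $\Iso(f)$ with $k$ now gives $m_C \of r \iso \id$. Hence $m_C$ is an equivalence.
\end{proof}

We can now answer the general coherence problem for $\Cat$.

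\begin{theorem} \label{counterexample}
There is a finitary $2$-monad $T$ on $\Cat$ that does not admit strictification. In fact it has a pseudoalgebra, with one object and two morphisms, whose underlying category is not equivalent to that of any strict $T$-algebra.
\end{theorem}
\begin{proof}
Let $S$ be the finitary $2$-monad $SC = C + 1$, whose strict algebras are the categories with a chosen object $*$. Let $K$ be freely generated by an automorphism $\sigma\colon w \to w$, let $L = 1$, and let $u$ and $v$ pick out the objects $w$ and $*$ of $K + 1$. Both $K$ and $L$ are finitely presentable. A strict $S$-algebra satisfies this implication precisely if the identity is the only automorphism of $*$, which is the case in every $C + 1$. Proposition~\ref{imposing} gives a weak equivalence $S \to T$, with $T$ finitary, such that every strict $T$-algebra has an object with trivial automorphism group.

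Let $A$ be the group of order two, regarded as a category. It is a strict $S$-algebra, so by Lemma~\ref{same pseudoalgebras}(a) it carries a pseudo $T$-algebra structure. In any category equivalent to $A$, every object has two automorphisms.
\end{proof}

\begin{remark}
The $2$-monad $C \mapsto C + 1$ preserves essentially surjective functors and fully faithful functors, and therefore so does $T$. Hence in Power's theorem `bijective on objects' cannot be replaced by `essentially surjective'. More generally, no property of $2$-monads that is invariant under weak equivalence, and that holds for $C \mapsto C + 1$, implies strictification.
\end{remark}

The same happens for the structures with the best known strictification theorems, and for structures defined by universal properties. Below, essentially small categories are replaced by small ones.

\begin{corollary} \label{examples}
For each of the following kinds of structure there is a finitary $2$-monad on $\Cat$, weakly equivalent to the usual one and hence with the same pseudoalgebras, for which the given example is not strictifiable:
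\begin{enumerate}
	\item monoidal categories, or symmetric monoidal categories, with the example of finite dimensional real vector spaces under the tensor product;
	\item categories with finite products, or with finite limits, with the example of finite sets.
\end{enumerate}
\end{corollary}
\begin{proof}
The usual $2$-monads $S$ are finitary; see Section~6 of \cite{BKP89}.

(a) Take for $S$ the $2$-monad for (symmetric) strict monoidal categories. The unit object of $SC$ is the empty list, whose only automorphism is the identity. Apply Proposition~\ref{imposing} to the implication used in the proof of Theorem~\ref{counterexample}, with the unit object in place of $*$. In a strictifiable pseudo $T$-algebra the unit object then has no non-trivial automorphisms, whereas $\mathbb R$ has the automorphism $-1$.

(b) Let $K$ be freely generated by a morphism $z \to w$ and an automorphism $\sigma$ of $w$. Let $L = 1$, and let $u$ and $v$ pick out $z$ and the chosen terminal object of $SK$. This implication says that an object that receives a morphism from the terminal object has no non-trivial automorphisms. By the dual of Example~\ref{cocompletion monad}, $SC$ is equivalent to a full subcategory of $[C, \Set]\op$ whose terminal object is the empty functor. A functor that maps to the empty functor is empty, so $SC$ satisfies the implication. No category equivalent to that of finite sets does, and we apply Proposition~\ref{imposing}.
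\end{proof}

\section{Residually free pseudoalgebras}
Next we determine the pseudoalgebras that remain strictifiable however the $2$-monad is changed within its weak equivalence class. The first step is to see that strictifiability depends only on automorphisms. No rank is needed for this.

\begin{proposition} \label{detecting}
A pseudo $T$-algebra $A$ is strictifiable if and only if, for each non-identity automorphism $\sigma$ in $A$, there is a pseudomorphism from $A$ into a strict algebra that does not kill $\sigma$.
\end{proposition}
\begin{proof}
The `only if' part is clear. For the converse choose one such pseudomorphism for each $\sigma$. Together they form a pseudomorphism $f\colon A \to B$ into the product $(B, b)$ of their targets, which is a strict algebra, and $f$ kills only identities.

Let $A' \subseteq \Iso(f)$ be as in Lemma~\ref{lifting}(b). Transport the structure of $A$ along the equivalence $\pi_A\colon A' \to A$, obtaining an equivalent pseudoalgebra $(A', a)$. The discrete isofibration $p = \pi_B\colon A' \to B$ is isomorphic to $f \of \pi_A$, so it is a pseudomorphism, with structure $\bar p\colon b \of Tp \iso p \of a$. Lifting the components of $\bar p$ along $p$ we obtain a functor $a'\colon TA' \to A'$ and an isomorphism $\gamma\colon a' \iso a$ with $p\gamma = \bar p$. Transport along $\gamma$ gives a pseudoalgebra $(A', a')$, isomorphic to $(A', a)$, for which $p$ is a strict morphism. The axioms for a morphism now say that $p$ sends the constraints of $(A', a')$ to constraints of $B$, which are identities. As $p$ is a discrete isofibration, the constraints of $(A', a')$ are identities.
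\end{proof}

\begin{definition}
A pseudoalgebra $A$ is \emph{residually free} if, for each non-identity automorphism $\sigma$ in $A$, there is a pseudomorphism from $A$ into a free algebra that does not kill $\sigma$.
\end{definition}

\begin{theorem} \label{criterion}
Let $S$ be a $2$-monad with rank on $\Cat$. The following conditions on a pseudo $S$-algebra $A$ are equivalent:
\begin{enumerate}
	\item $A$ is residually free;
	\item for every zigzag of weak equivalences from $S$ to a $2$-monad $T$, the pseudo $T$-algebra corresponding to $A$ is strictifiable;
	\item for every weak equivalence $S \to T$, where $T$ has rank, the pseudo $T$-algebra corresponding to $A$ is strictifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b). By parts (b) and (c) of Lemma~\ref{same pseudoalgebras}, restriction along a weak equivalence preserves and reflects residual freeness. Free algebras are strict, so Proposition~\ref{detecting} applies.

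(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). Let $\sigma$ be an automorphism in $A$ that is killed by every pseudomorphism into a free algebra. We show that $\sigma = \id$. Let $q\colon A \to (C, c)$ be as in Theorem~\ref{classifier}, and consider the implication with
\[
	K = C, \qquad L = SC, \qquad u = \eta_C \of c, \qquad v = \id_{SC}
\]
and with the automorphism $q\sigma$. For a strict algebra $(B, b)$ and a functor $x\colon C \to B$ its premise reads $x \of c = b \of Sx$, which says that $x$ is a strict morphism. By the universal property of $q$, the algebra $B$ therefore satisfies the implication precisely if every pseudomorphism $A \to B$ kills $\sigma$. In particular the free algebras satisfy it.

Choose $\lambda$ so large that $S$ has rank $\lambda$ and that $K$ and $L$ are $\lambda$-presentable, and let $m\colon S \to T$ be the weak equivalence given by Proposition~\ref{imposing}. By (c) there are a strict $T$-algebra $B$ and an equivalence $e\colon A \to m^*B$ of pseudo $S$-algebras. Since $m^*B$ satisfies the implication, $e$ kills $\sigma$. But $e$ is faithful, so $\sigma = \id$.
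\end{proof}

\section{Strictifying pointwise Kan extensions}
It remains to decide when all $\Phi$-cocomplete categories are residually free. We will see that this depends on whether the contravariant power set functor $\Pow$ turns certain limits into colimits, and that the latter can be read off from the tabulations of the weights of $\Phi$.

Recall that a small category $E$ is \emph{sifted} if it is non-empty and, for any two objects $e$ and $e'$, the category of cospans $e \to c \leftarrow e'$ is connected. Equivalently, colimits over $E$ commute with finite products in $\Set$; see \cite{AdamekRosicky01}. Connected categories are non-empty by convention, and sifted categories are connected. An object is \emph{weakly terminal} if every object admits a morphism to it. A weight $W\colon A \brar 1$ is \emph{finitely presentable} if it is so as an object of $[A\op, \Set]$.

In the next two subsections we fix a weight $W\colon A \brar 1$, with tabulation $E = \tab W$. Its objects are the pairs $e = (a, p)$ with $p \in Wa$. Functors and presheaves on $A$ are regarded as functors and presheaves on $E$ by composition with $\pi_A$, and all limits and colimits are taken over $E$. The action of a presheaf $D$ on $A$ is written $x \mapsto x \cdot \alpha$. The set $\lim D$ is that of the natural transformations $W \Rightarrow D$, and for each set $Y$ its projections induce a map
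\begin{equation} \label{comparison}
	\colim_{e \in E} Y^{De} \longrightarrow Y^{\lim D}.
\end{equation}

\subsection*{Weights with sifted tabulations.}
For reflexive coequalisers and $Y = 2$, the following proposition is the key step in Par\'e's proof that the power set functor is monadic \cite{Pare74}. It is also related to Trnkov\'a's theorem that set functors preserve non-empty finite intersections \cite{Trnkova69}. We use the three sets lemma of \cite{deBruijnErdos51, Katetov67}: for any map $\epsilon$ from a set to itself, the points not fixed by $\epsilon$ can be partitioned into three sets $U$, each satisfying $\epsilon(U) \cap U = \emptyset$.

\begin{proposition} \label{sufficient}
If $W$ is finitely presentable and $E$ is sifted, then \eqref{comparison} is a bijection for every presheaf $D$ on $A$ and every non-empty set $Y$.
\end{proposition}
\begin{proof}
The weight $W$ is generated by finitely many elements, and $E$ is non-empty and has cospans. So $E$ has a weakly terminal object $e_0 = (a_0, p_0)$. This makes $W$ a quotient of $A(-, a_0)$, by a congruence that is finitely generated because $W$ is finitely presentable. Its generators form finitely many parallel pairs $\alpha_i, \beta_i\colon e_i \to e_0$ in $E$, and projection onto $De_0$ identifies $\lim D$ with
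\[
	Z = \{ x \in De_0 : x \cdot \alpha_i = x \cdot \beta_i \text{ for all } i \}.
\]
As $Y$ is non-empty, every map $Z \to Y$ extends to $De_0$. Hence \eqref{comparison} is surjective.

Every element of the colimit is represented by a map $De_0 \to Y$. Call a subset $N \subseteq De_0$ \emph{null} if any two such maps that agree outside $N$ represent the same element. Subsets of null sets are null. So are finite unions of null sets, because a map can be changed on one set at a time. Injectivity of \eqref{comparison} means that the complement of $Z$ is null. It thus suffices to prove that
\[
	N(\alpha, \beta) = \{ x \in De_0 : x \cdot \alpha \neq x \cdot \beta \}
\]
is null for every parallel pair $\alpha, \beta\colon e \to e_0$. We do so in four steps.

\emph{Step 1: for any $U \subseteq De$ the set $N = \{ x : x \cdot \alpha \in U \text{ and } x \cdot \beta \notin U \}$ is null.} Consider the natural transformation
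\[
	\chi\colon \Pow D \times \Pow D \times Y^D \times Y^D \Rightarrow Y^D,
\]
where $\chi(V, V', f, g)$ agrees with $g$ on $V \setminus V'$ and with $f$ elsewhere. Since $E$ is sifted, the class of $\chi(V, V', f, g)$ in the colimit depends only on the classes of its four arguments. Let $V, V' \subseteq De_0$ be the preimages of $U$ under the actions of $\alpha$ and $\beta$. Both have the same class as $U$, and $N = V \setminus V'$. If $f$ and $g$ agree outside $N$, then $g = \chi(V, V', f, g)$ therefore has the same class as $f = \chi(V, V, f, g)$.

\emph{Step 2: $N(\id, \epsilon)$ is null for every $\epsilon\colon e_0 \to e_0$.} By the three sets lemma it is the union of three sets $U$ with $U \cdot \epsilon \cap U = \emptyset$. Each of these is null by Step~1, applied to $\alpha = \id$ and $\beta = \epsilon$.

\emph{Step 3: $N(\alpha, \beta)$ is null if there is a morphism $s\colon e_0 \to e$.} Let $N$ consist of the points of $N(\alpha, \beta)$ that are fixed by both $\alpha s$ and $\beta s$. By Step~2 it is enough to show that $N$ is null. Put $U = N \cdot \alpha$, and let $x \in N$. Then $x \cdot \alpha \in U$. If $x \cdot \beta = x' \cdot \alpha$ for some $x' \in N$, then acting by $s$ gives $x = x'$, which contradicts $x \in N(\alpha, \beta)$. So $x \cdot \beta \notin U$, and $N$ is null by Step~1.

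\emph{Step 4: the general case.} Since $E$ is sifted, the cospans $(\alpha, \id)$ and $(\beta, \id)$ on $e$ and $e_0$ are joined by a zigzag of cospans
\[
	e \xrightarrow{\ \phi_j\ } c_j \xleftarrow{\ s_j\ } e_0 \qquad (0 \leq j \leq n).
\]
Here $c_0 = c_n = e_0$, $\phi_0 = \alpha$ and $\phi_n = \beta$. Choose morphisms $\gamma_j\colon c_j \to e_0$ with $\gamma_0 = \gamma_n = \id$. For each morphism $\delta\colon c_j \to c_k$ of the zigzag, the set $N(\gamma_j, \gamma_k\delta)$ is null by Step~3. If $x$ lies in none of these finitely many sets, then $x \cdot \gamma_j\phi_j = x \cdot \gamma_k\delta\phi_j = x \cdot \gamma_k\phi_k$ for each $\delta$, and hence $x \cdot \alpha = x \cdot \beta$. So $N(\alpha, \beta)$ is null.
\end{proof}

\subsection*{Recognising sifted tabulations.}
For the converse we need to synchronise two walks along the same zigzag. This is done by the mountain climbing lemma, whose standard proof we include; see \cite{GPY89}. For $n \geq 1$, a \emph{walk from $0$ to $n$} is a map $h\colon \{0, \dots, r\} \to \{0, \dots, n\}$ with $h(0) = 0$, $h(r) = n$ and $|h(i+1) - h(i)| = 1$ for all $i < r$.

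\begin{lemma}[Mountain climbing] \label{climbing}
Let $h$ and $h'$ be walks from $0$ to $n$, of lengths $r$ and $r'$. Consider the graph whose vertices are the pairs $(i, i')$ with $h(i) = h'(i')$, two of them being adjacent if they differ by exactly one in each coordinate. Then $(0, 0)$ and $(r, r')$ lie in the same component.
\end{lemma}
\begin{proof}
Let $t$ and $b$ be the numbers of neighbours of $i$ at which $h$ is larger, respectively smaller, than $h(i)$, and define $t'$ and $b'$ likewise for $i'$. The degree of $(i, i')$ is $tt' + bb'$. If neither $i$ nor $i'$ is an endpoint, then $t + b = t' + b' = 2$ and the degree is even. If exactly one is an endpoint, then the common height is $0$ or $n$ and the degree is $2$. The remaining vertices are $(0, 0)$ and $(r, r')$, which have degree $1$. Every component of a finite graph contains an even number of vertices of odd degree.
\end{proof}

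\begin{proposition} \label{necessary}
Let $\kappa$ be an infinite cardinal such that $A$ and $E$ have at most $\kappa$ morphisms. Suppose that $E$ is connected, and that the map
\[
	\colim_{e \in E} \Pow(De) \longrightarrow \Pow(\lim D)
\]
is a bijection for every presheaf $D$ on $A$ whose values have cardinality at most $2^\kappa$. Then $W$ is finitely presentable and $E$ is sifted.
\end{proposition}
\begin{proof}
We will use injectivity in the following form. If $V \subseteq Dc$ and $V' \subseteq Dc'$ have the same preimage in $\lim D$, then there are a zigzag $c = c_0, \dots, c_n = c'$ in $E$, with $n \geq 1$, and subsets $V_j \subseteq Dc_j$, with $V_0 = V$ and $V_n = V'$, such that
\begin{equation} \label{zigzag}
	y \in V_k \iff y \cdot \delta \in V_j
\end{equation}
for each morphism $\delta\colon c_j \to c_k$ of the zigzag and each $y \in Dc_k$.

\emph{$E$ has a weakly terminal object.} Let $X = \coprod_{a \in A} A(a, -)$ and $D = \Pow X$. We have $\colim X = \coprod_a Wa = \ob E$, and the image of $Xe \to \ob E$ is the set ${\downarrow} e$ of objects that admit a morphism to $e$. So $\lim D = \Pow(\ob E)$, and the projection onto $De$ of a subset of $\ob E$ depends only on its intersection with ${\downarrow} e$. By surjectivity, $\{\emptyset\} \subseteq \lim D$ is the preimage of a subset of some $De_0$. The complement of ${\downarrow} e_0$ has the same projection onto $De_0$ as $\emptyset$, so it is empty. Thus $e_0 = (a_0, p_0)$ is weakly terminal.

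\emph{$W$ is finitely presentable.} By the above, $W$ is the quotient of $A(-, a_0)$ by a congruence $R$. Let $W_i$ range over the quotients of $A(-, a_0)$ by the finitely generated congruences contained in $R$, of which there are at most $\kappa$, and let $g_i \in W_i a_0$ be the class of the identity. Suppose that $R$ is not finitely generated, and put $D = \coprod_i W_i$. No transformation $W \Rightarrow D$ sends $p_0$ to some $g_i$, because $g_i$ would then satisfy all relations in $R$. Hence the subset $V \subseteq De_0$ of all $g_i$ has the same preimage in $\lim D$ as $V' = \emptyset$, and we obtain a zigzag as above from $e_0$ to $e_0$.

Choose $\gamma_j\colon c_j \to e_0$ with $\gamma_0 = \gamma_n = \id$. The finitely many pairs $(\gamma_j, \gamma_k\delta)$, for $\delta\colon c_j \to c_k$ in the zigzag, belong to $R$. So there is an $i$ with $g_i \cdot \gamma_j = g_i \cdot \gamma_k\delta$ for all of them. By \eqref{zigzag}, whether $g_i \cdot \gamma_j$ lies in $V_j$ does not depend on $j$. This is absurd, since $g_i \in V_0$ and $V_n = \emptyset$.

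\emph{$E$ is sifted.} Let $e = (a, p)$ and $e' = (a', p')$ be objects of $E$. They admit a cospan with vertex $e_0$. Put $X = A(a, -)$ and $X' = A(a', -)$, so that $\colim X = Wa$ and $\colim X' = Wa'$. A cospan $e \to c \leftarrow e'$ is a pair $(x, x') \in Xc \times X'c$ whose classes in these colimits are $p$ and $p'$. The category of cospans is therefore a union of components of the category of elements of $X \times X'\colon E \to \Set$. We have to join, in the latter category, any two cospans $(x, x')$ and $(y, y')$, with vertices $c$ and $c'$ say.

Let $D = \Pow X + \Pow X'$. As $E$ is connected, $\lim D = \Pow(Wa) + \Pow(Wa')$. Consider
\[
	V = \{ U \subseteq Xc : x \in U \} + \{ U' \subseteq X'c : x' \in U' \} \subseteq Dc,
\]
and define $V' \subseteq Dc'$ from $(y, y')$ in the same way. The preimage of either in $\lim D$ consists of the subsets of $Wa$ that contain $p$ and the subsets of $Wa'$ that contain $p'$. So we obtain a zigzag $c = c_0, \dots, c_n = c'$ and subsets $V_j$ satisfying \eqref{zigzag}.

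Let $G$ be the graph whose vertices are the pairs $(j, z)$ with $z \in Xc_j$, and which has an edge between $(j, z)$ and $(k, (X\delta)z)$ for each morphism $\delta\colon c_j \to c_k$ of the zigzag. Let $U_j \subseteq Xc_j$ consist of those $z$ for which $(j, z)$ lies in the component of $(0, x)$. Then $U_j = U_k \cdot \delta$ for each $\delta$. By \eqref{zigzag}, whether $U_j$ lies in $V_j$ does not depend on $j$. Since $U_0 \in V$ we get $U_n \in V'$, that is $y \in U_n$. Hence $G$ contains a path from $(0, x)$ to $(n, y)$. In the same way the graph $G'$ formed from $X'$ contains a path from $(0, x')$ to $(n, y')$.

The first coordinates of these two paths are walks from $0$ to $n$. By Lemma~\ref{climbing} we can move back and forth along both paths simultaneously, from their starting points to their end points, while keeping the first coordinates equal. At each step both paths then cross the same morphism of the zigzag, in the same direction. The result is a zigzag from $(x, x')$ to $(y, y')$ in the category of elements of $X \times X'$.
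\end{proof}

\subsection*{The classification.}
Combining the two propositions with the criterion of \S4 gives our last result. The $2$-monad $S_\Phi$ is that of Example~\ref{cocompletion monad}.

\begin{theorem} \label{classification}
For a set $\Phi$ of profunctors between small categories the following conditions are equivalent:
\begin{enumerate}
	\item every $2$-monad weakly equivalent to $S_\Phi$ admits strictification;
	\item every $2$-monad with rank that is weakly equivalent to $S_\Phi$ admits strictification;
	\item every small $\Phi$-cocomplete category is residually free;
	\item for each $J\colon A \brar B$ in $\Phi$ and each $b \in B$, the weight $J(\id, b)$ is finitely presentable and its tabulation is sifted.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (a), (b) and (c) are equivalent by Theorem~\ref{criterion}. In the rest of the proof we use Proposition~\ref{pointwise formula} to express $\Phi$-cocompleteness and $\Phi$-cocontinuity by colimits over the tabulations of the weights of $\Phi$.

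(d) $\Rightarrow$ (c). Let $\sigma\colon w \to w$ be a non-identity automorphism in a small $\Phi$-cocomplete category $M$. Consider the presheaf $H = M(-, w) + 1$, and let $C \subseteq \Set$ be the small full subcategory formed by its values, all of which are non-empty. Define
\[
	F\colon M \to [C, \Set], \qquad (Fz)(Y) = Y^{Hz}.
\]
Let $W\colon A \brar 1$ be a weight of $\Phi$, and let $z$ be the colimit over $\tab W$ of some $d\colon A \to M$. Since $\tab W$ is connected, $Hz$ is the limit of the presheaf $D = H \of d$. By Proposition~\ref{sufficient}, $F$ preserves the colimit $z$. Thus $F$ is $\Phi$-cocontinuous.

The values of $F$ are representable. So it is a $\Phi$-cocontinuous functor into $\Phi(C\op)$, which is equivalent to the free algebra $S_\Phi(C\op)$. The map $H\sigma$ sends $\id_w$ to $\sigma$, so it is not the identity. By the Yoneda lemma, $F$ does not kill $\sigma$.

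(c) $\Rightarrow$ (d). Choose an infinite cardinal $\kappa$ such that, for every weight $W\colon A \brar 1$ of $\Phi$, both $A$ and $\tab W$ have at most $\kappa$ morphisms. Let $M$ be the opposite of the category of pointed sets of cardinality at most $2^\kappa$. It is essentially small, and it is $\Phi$-cocomplete because $(2^\kappa)^\kappa = 2^\kappa$. We write $X_+$ for a set $X$ with a base point $*$ added. Let $\sigma$ be the automorphism of $w = \{0, 1\}_+$ that exchanges $0$ and $1$.

By (c), some $\Phi$-cocontinuous functor $M \to \Phi(C)$ does not kill $\sigma$. Evaluating at a suitable object of $C$, we obtain a $\Phi$-cocontinuous functor $F\colon M \to \Set$ that does not kill $\sigma$ either. Write $f^*$ for the image under $F$ of a pointed map $f$, and choose $\xi \in Fw$ with $\sigma^*\xi \neq \xi$. The constant map $o\colon w \to w$ satisfies $o \of \sigma = o$. So $o^*\xi$ is fixed by $\sigma^*$, and therefore
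\begin{equation} \label{non-constant}
	o^*\xi \neq \xi.
\end{equation}

Now let $W\colon A \brar 1$ be a weight of $\Phi$, with tabulation $E$. We verify the hypotheses of Proposition~\ref{necessary}. The constant diagram at the one-point set $\{*\}$ has colimit $\{*\}$ in $M$. Since $F$ preserves it, the projection $\pi_0 E \times F\{*\} \to F\{*\}$ is a bijection, where $\pi_0E$ is the set of components of $E$. The set $F\{*\}$ is non-empty, because it receives a map from $Fw$. Hence $E$ is connected.

For sets $X$ of cardinality at most $2^\kappa$ put $QX = F\bigl((X \times \{0, 1\})_+\bigr)$. The functor $X \mapsto (X \times \{0, 1\})_+$ preserves connected limits. So the map $\colim_e Q(De) \to Q(\lim D)$ is a bijection for every presheaf $D$ on $A$ with values of cardinality at most $2^\kappa$. A retract of a bijection is a bijection, so it remains to show that $\Pow$ is a retract of $Q$.

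For $U \subseteq X$, let $q_U\colon (X \times \{0, 1\})_+ \to w$ send $(x, i)$ to $i$ if $x \in U$, and to $*$ otherwise. For $x \in X$, let $j_x\colon w \to (X \times \{0, 1\})_+$ send $i$ to $(x, i)$. The maps
\[
	\Pow X \to QX,\quad U \mapsto q_U^*\xi \qquad \text{and} \qquad QX \to \Pow X,\quad \omega \mapsto \{ x \in X : j_x^*\omega = \xi \}
\]
are natural in $X$. The composite $q_U \of j_x$ is the identity if $x \in U$ and is $o$ otherwise. By \eqref{non-constant}, the second map is therefore a retraction of the first. Proposition~\ref{necessary} now gives (d).
\end{proof}

\begin{example}
For the terminal weight on a small category $A$ the tabulation is $A$ itself, and the weight is finitely presentable whenever $A$ is finite. Thus strictification holds for every $2$-monad that is weakly equivalent to the one for reflexive coequalisers, or for colimits over any set of finite sifted categories.

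On the other hand, the shapes of initial objects, binary coproducts, pushouts and coequalisers are not sifted. The ordinal $\omega$ is sifted, but its terminal weight is not finitely generated. If the weights of $\Phi$ include any of these five, then some $2$-monad with rank has the $\Phi$-cocomplete categories as its pseudoalgebras and does not admit strictification. Theorem~\ref{classification} does not assert that this $2$-monad can be chosen finitary when $S_\Phi$ is. For finite coproducts and for finite colimits it can, by the dual of Corollary~\ref{examples}(b).
\end{example}

\begin{thebibliography}{AHS90}

\bibitem[AHS90]{AHS90}
J.~Ad\'amek, H.~Herrlich and G.~E. Strecker.
\newblock {\em Abstract and concrete categories}.
\newblock Wiley, New York, 1990.

\bibitem[AR01]{AdamekRosicky01}
J.~Ad\'amek and J.~Rosick\'y.
\newblock On sifted colimits and generalized varieties.
\newblock {\em Theory and Applications of Categories}, 8(3):33--53, 2001.

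\bibitem[BKP89]{BKP89}
R.~Blackwell, G.~M. Kelly and A.~J. Power.
\newblock Two-dimensional monad theory.
\newblock {\em Journal of Pure and Applied Algebra}, 59(1):1--41, 1989.

\bibitem[dBE51]{deBruijnErdos51}
N.~G. de~Bruijn and P.~Erd\H{o}s.
\newblock A colour problem for infinite graphs and a problem in the theory of relations.
\newblock {\em Indagationes Mathematicae}, 13:371--373, 1951.

\bibitem[GPY89]{GPY89}
J.~E. Goodman, J.~Pach and C.~K. Yap.
\newblock Mountain climbing, ladder moving, and the ring-width of a polygon.
\newblock {\em American Mathematical Monthly}, 96(6):494--510, 1989.

\bibitem[Kat67]{Katetov67}
M.~Kat\v{e}tov.
\newblock A theorem on mappings.
\newblock {\em Commentationes Mathematicae Universitatis Carolinae}, 8:431--433, 1967.

\bibitem[Kel74]{Kelly74}
G.~M. Kelly.
\newblock Doctrinal adjunction.
\newblock In {\em Category Seminar, Sydney 1972/1973}, volume 420 of {\em Lecture Notes in Mathematics}, pages 257--280. Springer, Berlin, 1974.

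\bibitem[Kel80]{Kelly80}
G.~M. Kelly.
\newblock A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on.
\newblock {\em Bulletin of the Australian Mathematical Society}, 22(1):1--83, 1980.

\bibitem[Kel82]{Kelly82}
G.~M. Kelly.
\newblock {\em Basic concepts of enriched category theory}, volume~64 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, 1982.

\bibitem[KL00]{KellyLack00}
G.~M. Kelly and S.~Lack.
\newblock On the monadicity of categories with chosen colimits.
\newblock {\em Theory and Applications of Categories}, 7(7):148--170, 2000.

\bibitem[KL04]{KellyLack04}
G.~M. Kelly and S.~Lack.
\newblock Monoidal functors generated by adjunctions, with applications to transport of structure.
\newblock {\em Fields Institute Communications}, 43:319--340, 2004.

\bibitem[KP93]{KellyPower93}
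G.~M. Kelly and A.~J. Power.
\newblock Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads.
\newblock {\em Journal of Pure and Applied Algebra}, 89:163--179, 1993.

\bibitem[Koc95]{Kock95}
A.~Kock.
\newblock Monads for which structures are adjoint to units.
\newblock {\em Journal of Pure and Applied Algebra}, 104(1):41--59, 1995.

\bibitem[Kou14]{Koudenburg14}
S.~R. Koudenburg.
\newblock On pointwise {K}an extensions in double categories.
\newblock {\em Theory and Applications of Categories}, 29(27):781--818, 2014. Also \texttt{arXiv:1402.0250}.

\bibitem[Lac02]{Lack02}
S.~Lack.
\newblock Codescent objects and coherence.
\newblock {\em Journal of Pure and Applied Algebra}, 175:223--241, 2002.

\bibitem[Lac07]{Lack07}
S.~Lack.
\newblock Homotopy-theoretic aspects of $2$-monads.
\newblock {\em Journal of Homotopy and Related Structures}, 2(2):229--260, 2007.

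\bibitem[Lac10]{Lack10}
S.~Lack.
\newblock A $2$-categories companion.
\newblock In {\em Towards higher categories}, volume 152 of {\em IMA Volumes in Mathematics and its Applications}, pages 105--191. Springer, New York, 2010.

\bibitem[ML98]{MacLane98}
S.~Mac~Lane.
\newblock {\em Categories for the working mathematician}.
\newblock Springer, New York, second edition, 1998.

\bibitem[Par74]{Pare74}
R.~Par\'e.
\newblock Colimits in topoi.
\newblock {\em Bulletin of the American Mathematical Society}, 80(3):556--561, 1974.

\bibitem[Pow89]{Power89}
A.~J. Power.
\newblock A general coherence result.
\newblock {\em Journal of Pure and Applied Algebra}, 57(2):165--173, 1989.

\bibitem[Shu12]{Shulman12}
M.~A. Shulman.
\newblock Not every pseudoalgebra is equivalent to a strict one.
\newblock {\em Advances in Mathematics}, 229(3):2024--2041, 2012.

\bibitem[Trn69]{Trnkova69}
V.~Trnkov\'a.
\newblock Some properties of set functors.
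\newblock {\em Commentationes Mathematicae Universitatis Carolinae}, 10:323--352, 1969.

\end{thebibliography}
\end{document}
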